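# Logs with zeros and fixed effects: an impossibility theorem and the exact trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an outcome can equal zero, researchers are advised to replace log regressions with Poisson regression or another unit-free estimand. We ask whether any such estimand can absorb, as a log regression does, multiplicative fixed effects that vary across unobserved strata. For every finite design, we characterize all functions of the cell-level outcome distributions with this invariance. In difference-in-differences (DiD), they are exactly the functions of the shares of zeros and of the fixed-effect residuals of the mean log positive outcomes. This yields a trilemma that requires no functional form or continuity. An invariant percentage effect that never falls when treated zeros become positive exists if and only if some treated cell has the same covariates as an untreated cell. Randomized experiments meet this condition and DiD does not. Following units over time helps only for units with a positive baseline. We also find the best compromise. If the extensive margin has weight at most $\lambda$ and the log fixed effects deviate from their means by at most $R$, the smallest worst-case distortion in DiD is exactly $2\lambda\log\cosh(R/\lambda)$. Poisson regression on $Y^{1/\lambda}$ attains it.

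## 1 Introduction

Researchers who want a percentage effect usually regress $\log(Y)$ on a treatment and a set of fixed effects. When $Y$ can be zero, this regression is unavailable. Chen and Roth (2024) show that substitutes such as $\log(1+Y)$ depend arbitrarily on the units of $Y$. They also show that no average of individual-level effects is both unit-free and point-identified. Their theorem leaves room for parameters that are not such averages, and a leading recommendation is to compare means by Poisson regression, in experiments and in DiD alike.

This paper shows that the two settings differ fundamentally. In an experiment, the ratio of means absorbs multiplicative heterogeneity as well as the log regression does. In DiD, no monotone percentage effect that tolerates zeros can do so.

To see the issue, consider two equally sized regions and a treatment with no effect. All outcomes double in one region and halve in the other.

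| | Control, pre | Control, post | Treated, pre | Treated, post |
|---|---|---|---|---|
| Region A | 1 | 2 | 2 | 4 |
| Region B | 4 | 2 | 2 | 1 |
| Pooled mean | 2.5 | 2 | 2 | 2.5 |

Multiplicative parallel trends holds exactly in each region, and the regions have the same weights in all four cells. A log regression on the pooled data returns zero without needing to observe the region. Poisson regression returns an effect of 56 percent. We call an estimand *invariant* if, like the log regression, it is unaffected by heterogeneous fixed effects of this kind.

Our first main result describes all invariant estimands, in every design with finitely many cells. In DiD, only two features of the data survive: the share of zeros in each cell, and the fixed-effect residuals of the mean log among positive outcomes.

Our second main result is a trilemma. Consider the following properties:

- **(a)** The estimand does not fall when some treated outcomes change from zero to positive.
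- **(b)** The estimand is invariant.
- **(c)** The estimand rises by $\beta$ when all treated outcomes are multiplied by $e^\beta$.

These are compatible if and only if the design contains a treated cell and an untreated cell with identical covariates. The estimand may be any function of the cell distributions. In DiD, an estimand satisfying (a) and (c) violates (b) by arbitrarily large amounts. Panel data relax the trilemma, but only by disregarding the size of the outcomes of units that start at zero.

Our third main result determines how close to invariance one can get. The answer depends on the weight placed on the extensive margin. Poisson regression is one point on the frontier, and the log regression is the limit in which that weight is infinite.

**Related work.** Unit dependence of log-like transformations is studied by Chen and Roth (2024) and Mullahy and Norton (2024). Gao (2026) gives a related trilemma for normalizations. Poisson regression is advocated by Santos Silva and Tenreyro (2006), and for DiD by Wooldridge (2023). Roth and Sant'Anna (2023) ask when parallel trends holds for every transformation of the outcome. We instead fix the way the fixed effects act and range over every estimand.

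The example above is an old phenomenon. The Poisson DiD is an odds ratio of cell means, and odds ratios do not survive pooling (Greenland, Robins and Pearl, 1999). Lewbel (1992) and Breinlich, Novy and Santos Silva (2024) study aggregation for particular multiplicative models and estimators. To our knowledge, the characterization of all invariant estimands, the trilemma and the frontier are new.

Power means go back to Atkinson (1970) in welfare analysis. Power transformations or power-mean targets are proposed by Thakral and Tô (2023), Bellégo, Benatia and Pape (2022), and Munroe, Newton and Shah (2026). A Box–Cox family for DiD appears in arXiv:2612.25411. Our contribution on this point is optimality among all monotone estimands.

The proofs borrow three ideas. Proposition 1 uses switching components from discrete tomography (Hajdu and Tijdeman, 2001), and its cumulant conditions resemble the moment conditions for the Radon transform (Ludwig, 1966). Proposition 4 uses an averaging argument of Hunt–Stein type. It then applies the representation theorem of Mu, Pomatto, Strack and Tamuz (2024).

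### 1.1 Setup and notation

A *design* is a set of $C$ cells. Cell $c$ has a treatment status $d_c\in\{0,1\}$ and covariates $x_c\in\mathbb R^k$ whose first entry is 1. Different cells have different values of $(x_c,d_c)$. Two cells with the same covariates form a *matched pair*, and a design without such a pair is *unmatched*.

Let $W_j\subseteq\mathbb R^C$ consist of the vectors $(q(x_c))_c$, where $q$ is a polynomial of degree at most $j$. Then $W_1$ is the span of the covariates. We assume $d\notin W_1$.

In a *two-way design*, the cells are group–period pairs and $x_c$ includes all group and period indicators. Such a design is unmatched. It also has $W_2=\mathbb R^C$, because each cell indicator is the product of a group indicator and a period indicator.

A *data set* $F=(F_c)_c$ gives the distribution of an outcome $Y_c\ge 0$ in each cell. We require that $\pi_c(F)=P(Y_c>0)$ is positive and that $\log Y_c$ is bounded on $\{Y_c>0\}$. Let $\mathcal D$ be the set of data sets. An *estimand* is any function $\theta:\mathcal D\to\mathbb R$. Our impossibility results therefore also apply to estimands defined on larger domains.

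For $t\in\mathbb R^C$, the data set $e^tF$ multiplies the outcome in cell $c$ by $e^{t_c}$. For a bounded random vector $\gamma\in\mathbb R^k$, the data set $F^\gamma$ has in cell $c$ the distribution of
$$e^{x_c\cdot\gamma}\,Y_c,\qquad \gamma\text{ independent of }Y_c .$$
Thus $F^\gamma$ pools copies of $F$, each with its own fixed effects, using the same weights in every cell.

**Definition 1.** An estimand $\theta$ is *invariant* if $\theta(F^\gamma)=\theta(F)$ for all $F$ and all bounded $\gamma$.

In a simple experiment, $x_c=1$, and invariance says that different strata may use different units. In DiD, it also lets each stratum have its own trend and its own gap between the groups.

## 2 Estimands that absorb heterogeneous fixed effects

Write $F\sim F'$ if $F^\gamma=(F')^{\gamma'}$ for some bounded $\gamma,\gamma'$. Applying two independent shocks in succession is the same as applying their sum, so $\sim$ is an equivalence relation. An estimand is invariant exactly when it is constant on the equivalence classes.

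Let $\kappa_j(F)\in\mathbb R^C$ collect the $j$th cumulants of $\log Y_c$ given $Y_c>0$. In particular, $\kappa_1(F)_c=E[\log Y_c\mid Y_c>0]$.

**Proposition 1.** *In any design, $F\sim F'$ if and only if the following hold:*

1. *(Same extensive margin) $\pi(F)=\pi(F')$.*
2. *(Same residual log cumulants) $\kappa_j(F)-\kappa_j(F')\in W_j$ for every $j\ge1$.*
3. *(Same matched comparisons) For every matched pair $b,c$ and every $p>0$, the ratio $E[Y_c^p]/E[Y_b^p]$ is the same under $F$ and $F'$.*

In a two-way design, condition 3 is empty and condition 2 binds only for $j=1$.

**Corollary 1.** *In a two-way design, an estimand is invariant if and only if it depends on $F$ only through $\pi(F)$ and the residual from projecting $\kappa_1(F)$ on $W_1$.*

With two groups and two periods and no other covariates, which we call the $2\times2$ design, this residual is a single number. It is the log DiD computed after dropping the zeros.

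### 2.1 Intuition for Proposition 1

In the $2\times2$ design, the log shock to the treated post-period cell is a signed sum of the shocks to the other three cells. The marginal distributions of those three shocks determine its mean. The rest of its distribution depends on how they are coupled.

This freedom is enough to erase everything except the mean log. Let $Z$ be uniform on $[0,u+v)$ and let $Z'=Z+v$ modulo $u+v$. Then $Z'$ has the same distribution as $Z$, and $X=Z'-Z$ is the mean-zero variable with values $-u$ and $v$. Order the cells as in the table above, and compare the fixed-effect shocks
$$(Z,\;Z',\;0,\;X)\qquad\text{and}\qquad(Z,\;Z,\;0,\;0).$$
They act identically on the distributions in the first three cells. An invariant estimand is therefore unchanged when the fourth cell alone is multiplied by independent noise $e^X$.

Mixing over $(u,v)$ gives every bounded mean-zero $X$. (Representing a mean-zero variable as such a difference is due to Kwapień, 1984; see also Maccheroni et al., 2025.) Finally, two positive distributions with the same mean log become equal when each is multiplied by the log-centered version of the other.

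In general designs, the other cells can also restrict higher moments of the shock. Condition 2 records these restrictions, and the proof shows that an unmatched design imposes no others.

### 2.2 Additional remarks and extensions

**Remark 1 (Other fixed-effect designs).** Corollary 1 holds whenever $W_2=\mathbb R^C$. This includes triple differences, and gravity designs with pair, exporter–year and importer–year effects.

**Remark 2 (Logs versus Poisson).** Santos Silva and Tenreyro (2006) object that log regressions are biased by heteroskedastic mean-one errors. In a two-way design, no estimator can be robust both to such errors and to heterogeneous fixed effects.

To see this, fix any $\beta>0$. Let $F$ have $Y_c=1$ in all cells. Let $F'$ differ from $F$ only in the treated cells, where $Y_c$ is positive with mean 1 and mean log $-\beta$. Both satisfy the Poisson assumption $(\log E[Y_c])_c\in W_1$. By Proposition 1, $F^\gamma=(e^{\beta d}F')^{\gamma'}$ for some $\gamma,\gamma'$. The same cell distributions thus arise from an effect of zero and from a constant effect of $\beta$, with the Poisson model exactly right in every stratum.

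**Remark 3 (Outcomes in levels).** Corollary 1 can be applied to $Y=e^Z$ for any bounded outcome $Z$. It then says that an estimand absorbs heterogeneous *additive* two-way effects if and only if it is a function of the residualized cell means of $Z$. This singles out DiD in means from alternatives such as DiD in quantiles.

## 3 A trilemma for all estimands

We say that $F'$ arises from $F$ *by entry* if the two agree in the untreated cells and, in each treated cell, $F'_c(B)\ge F_c(B)$ for all Borel sets $B\subseteq(0,\infty)$. In words, some treated zeros become positive and nothing else changes. The three properties from the introduction are:

- **(a)** $\theta(F')\ge\theta(F)$ whenever $F'$ arises from $F$ by entry.
- **(b)** $\theta$ is invariant.
- **(c)** $\theta(e^{\beta d}F)=\theta(F)+\beta$ for all $F$ and $\beta\in\mathbb R$.

**Proposition 2 (A trilemma for designs).** *An estimand satisfying (a), (b) and (c) exists if and only if the design has a matched pair.*

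*Moreover, suppose the design is unmatched. Let $F$ and $F'$ be any data sets that agree in the untreated cells and have $\pi_c(F)<\pi_c(F')$ in every treated cell. Then:*

1. *(The extensive margin takes priority) If $\theta$ satisfies (a) and (b), then $\theta(F)\le\theta(F')$.*
2. *(Arbitrary sensitivity) If $\theta$ satisfies (a) and (c), then $\inf_\gamma\theta(F^\gamma)=-\infty$ or $\sup_\gamma\theta((F')^\gamma)=\infty$.*

Part 1 places no restriction on the positive outcomes in the treated cells. An invariant, monotone estimand must rank an arbitrarily small rise in employment at least as high as a thousandfold rise in all earnings. Part 2 shows that the arbitrary sensitivity found by Chen and Roth (2024) for $\log(1+Y)$ returns for every monotone percentage effect. Heterogeneous fixed effects now play the role of the units.

**Remark 4 (Few zeros).** The proofs of parts 1 and 2 evaluate $\theta$ only at data sets with shares $\pi(F)$ or $\pi(F')$. The trilemma therefore holds however rare the zeros are. It also covers estimands, such as ratios of medians, that are defined only when most outcomes are positive.

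### 3.1 Implications for panel data

So far, estimands have been functions of the cell distributions. These are all that repeated cross-sections reveal, and all that fixed-effects Poisson regression uses in a balanced $2\times2$ panel. A panel contains more information, however.

Suppose we observe the joint distribution of $(Y_{\rm pre},Y_{\rm post})$ in a treated group and a control group. Assume that positive values have bounded logs, and that in each group both outcomes are positive with positive probability. A fixed-effect shock multiplies the pair in group $g$ by $(e^{\alpha_g},e^{\alpha_g+\tau})$, where $\gamma=(\alpha_0,\alpha_1,\tau)$ is bounded and independent of the outcomes.

Invariance is defined as before. Call $\theta$ *monotone* if it does not fall when treated units' post-period outcomes are raised. An *entrant* is a treated unit with $Y_{\rm pre}=0<Y_{\rm post}$.

**Proposition 3.** *In this panel setting:*

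1. *The estimand*
$$\theta_{\rm Growth}=\log\frac{E[Y_{\rm post}/Y_{\rm pre}\mid Y_{\rm pre}>0,\ \text{treated}]}{E[Y_{\rm post}/Y_{\rm pre}\mid Y_{\rm pre}>0,\ \text{control}]}$$
*is invariant and monotone, and it satisfies (c).*
2. *Let $\theta$ be any invariant, monotone estimand, and let $H>1$ and $q\in(0,1)$. Form $F'$ from $F$ by multiplying the entrants' outcomes by $H$, and then setting each treated post-period outcome to zero independently with probability $1-q$. Then $\theta(F')\le\theta(F)$.*

No gain to entrants, however large, can outweigh a random loss, however small. If $\theta$ is continuous as $q\to1$, then it ignores the size of the entrants' outcomes altogether, as $\theta_{\rm Growth}$ does.

## 4 Empirical approaches with zeros and fixed effects

In an unmatched design, a researcher must give something up. Table 1 lists some options for the $2\times 2$ design, with DiD weights $a=(1,-1,-1,1)$.

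**Table 1: Summary of options**

| Approach | Estimand | What is given up |
|---|---|---|
| Extensive margin only | $\sum_c a_c\pi_c$ | Percentage interpretation |
| Logs, dropping zeros | $\sum_c a_cE[\log Y_c\mid Y_c>0]$ | Monotonicity |
| Growth from own baseline (panel) | $\theta_{\rm Growth}$ | Units that start at zero |
| Power contrast | $\sum_c a_c\,p^{-1}\log E[Y_c^p]$ | Exact invariance |

We now show that the last option gives up as little invariance as possible.

### 4.1 When the goal is a single percentage effect

In any design, fix weights $a\in\mathbb R^C$ that are orthogonal to $W_1$ and satisfy $a\cdot d=1$. These are the weights of the log regression one would run if there were no zeros. For $\lambda>0$, let $\Theta(a,\lambda)$ be the set of all estimands with the following properties:

1. (Proportional changes count as in logs) $\theta(e^tF)=\theta(F)+a\cdot t$ for all $t\in\mathbb R^C$.
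2. (Monotonicity) With respect to first-order stochastic dominance, $\theta$ is weakly increasing in $F_c$ if $a_c\ge0$ and weakly decreasing if $a_c\le0$.
3. (Extensive margin weight at most $\lambda$) For $q\in(0,1)$, setting each outcome in cell $c$ to zero independently with probability $1-q$ changes $\theta$ by at most $\lambda|a_c|\log(1/q)$.

Property 3 says that a one percent fall in participation counts for no more than a $\lambda$ percent fall in all outcomes.

We measure the distortion caused by a shock $\gamma$ by
$$\delta(\theta,\gamma)=\sup_F|\theta(F^\gamma)-\theta(F)|.$$
Let $\Gamma_R$ be the set of shocks with $|x_c\cdot\gamma-E[x_c\cdot\gamma]|\le R$ in every cell. The smallest achievable worst-case distortion is
$$\delta^*(\lambda,R)=\inf_{\theta\in\Theta(a,\lambda)}\ \sup_{\gamma\in\Gamma_R}\delta(\theta,\gamma).$$

Write $L_p(Y)=p^{-1}\log E[Y^p]$ and $L_\infty(Y)=\log\operatorname{ess\,sup}Y$. For probability measures $\mu_c$ on $(0,\infty]$ with $\int p^{-1}d\mu_c\le\lambda$, define
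$$\theta_\mu(F)=\sum_c a_c\int L_p(Y_c)\,d\mu_c(p).$$
Each $\theta_\mu$ is finite and belongs to $\Theta(a,\lambda)$, because random zeroing adds $p^{-1}\log q$ to $L_p$.

**Proposition 4 (The exact trade-off).**

1. *(Power means suffice) In any design, for every $\theta\in\Theta(a,\lambda)$ there is a single $\theta_\mu\in\Theta(a,\lambda)$ such that $\delta(\theta_\mu,\gamma)\le\delta(\theta,\gamma)$ for all bounded $\gamma$.*
2. *(Small heterogeneity matters) In an unmatched design, $\delta^*(\lambda,R)>0$ for all $\lambda,R>0$.*
3. *(The frontier) Suppose some $w\in W_1\cap[-1,1]^C$ has $|w_c|=1$ when $a_c>0$ and $w_c=0$ when $a_c<0$. Then*
$$\delta^*(\lambda,R)=\frac{\|a\|_1}{2}\,\lambda\log\cosh(R/\lambda),$$
*and the infimum is attained by $\sum_c a_cL_{1/\lambda}(Y_c)$.*

The condition in part 3 holds for the usual DiD weights with a common treatment date and any number of groups and periods. One takes $w=\mathbb 1[\text{treated group}]+\mathbb 1[\text{post}]-1$. Since $\|a\|_1=4$,
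$$\delta^*(\lambda,R)=2\lambda\log\cosh(R/\lambda),$$
which is approximately $R^2/\lambda$ when $R/\lambda$ is small. Halving the distortion thus requires roughly doubling the weight on the extensive margin.

In the $2\times2$ design, the optimal estimand is the interaction coefficient from a Poisson regression of $Y^p$, divided by $p$, where $p=1/\lambda$. The example in the introduction has $R=\log2$ and is a worst case. The distortion is 45 log points at $p=1$, 24 at $p=1/2$, and 12 at $p=1/4$.

**Remark 5 (Scope).** These are worst-case results. Observed strata can be conditioned on, and the $2\times2$ Poisson estimand is unaffected when group and time shocks are independent of each other. For weights that violate the condition in part 3, as may happen with staggered adoption, part 1 reduces the problem to a choice of $\mu$. We do not have a closed form in that case.

## 5 Conclusion

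In fixed-effects designs, the logarithm does more than supply percentage units. It also absorbs multiplicative heterogeneity that the researcher cannot see. In DiD, only mean logs and shares of zeros have this property, and they cannot be combined into a monotone percentage effect. Researchers can avoid the problem with matched comparisons, or with panel data on units that have a positive baseline. Otherwise they must trade sensitivity to heterogeneity against weight on the extensive margin, and contrasts of power means make this trade optimally.

## Appendix A: Proofs of results in the main text

Throughout, $r+1$ is the number of distinct covariate values in the design, $*$ denotes convolution, and $\epsilon_z$ is the point mass at $z$. We identify a measure on $\mathbb R$ with its copy on the first coordinate axis of $\mathbb R^k$. Every $x_c$ has first entry 1, so a shock on this axis has the same distribution in every cell. We call it an *intercept shock*.

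### A.1 Proof of Proposition 1

**Lemma A.1.** *Fix $s\ge1$, and let $\mathcal M$ be the set of vectors of mixed moments of orders $1,\dots,s$ of bounded random vectors in $\mathbb R^k$.*

1. *The moment vector of the uniform distribution on $[0,1]^k$ is interior to $\mathcal M$.*
2. *For any symmetric tensors $T_1,\dots,T_s$ of orders $1,\dots,s$, there are bounded $\gamma,\gamma'$ such that, for each $j\le s$, the $j$th cumulant tensor of $\gamma'$ minus that of $\gamma$ equals $T_j$.*

*Proof.* The set $\mathcal M$ is convex. If part 1 failed, a supporting hyperplane would give a nonconstant polynomial $q$ with $q(z)\ge E[q(U)]$ for all $z$, where $U$ is uniform on the cube. Then $q$ would be constant on the cube, a contradiction.

Moments and cumulants are related by a polynomial bijection with polynomial inverse, so the set of cumulant vectors also has nonempty interior. It is closed under addition, by taking independent sums. Its difference set is therefore a subgroup with nonempty interior, and hence the whole space. ∎

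The next lemma is the main step. It allows us to alter the distribution at one covariate value while treating all others alike.

**Lemma A.2.** *Fix a covariate value $x$. Let $P,P'$ be compactly supported probability measures on $\mathbb R$ with the same moments of all orders less than $r$. Then there are bounded $\gamma,\gamma'$ such that $z\cdot\gamma$ and $z\cdot\gamma'$ have the same law for every other covariate value $z$, and*
$$P*\operatorname{law}(x\cdot\gamma)=P'*\operatorname{law}(x\cdot\gamma').$$

*Proof.* Write $P\simeq P'$ when such $\gamma,\gamma'$ exist. Taking independent sums shows that $\simeq$ is an equivalence relation. Also, for any compactly supported probability measure $K$,
$$P*K\simeq P'*K\quad\Longrightarrow\quad P\simeq P', \tag{A.1}$$
because an independent intercept shock with law $K$ can be added to both $\gamma$ and $\gamma'$.

If $r=0$, take intercept shocks $\gamma$ with law $P'$ and $\gamma'$ with law $P$. From now on, assume $r\ge1$.

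*Step 1: an elementary move.* Each of the $r$ other covariate values $z$ is linearly independent of $x$, since the two are distinct and have first entry 1. Choose $v_z$ with $z\cdot v_z=0$ and $x\cdot v_z=1$. Expand the convolution
$$\mathop{*}_{z\ne x}(\epsilon_{v_z}-\epsilon_0)=\sigma_+-\sigma_-,$$
where $\sigma_+$ and $\sigma_-$ collect the terms with positive and negative sign. Each has mass $2^{r-1}$.

Under the projection $\gamma\mapsto z\cdot\gamma$, one factor vanishes, so $\sigma_+$ and $\sigma_-$ have the same image. Under $\gamma\mapsto x\cdot\gamma$, their images are the positive and negative parts $\Delta_+,\Delta_-$ of $\Delta=(\epsilon_1-\epsilon_0)^{*r}$.

Let $Q$ be a compactly supported probability measure, and let $g=g_+-g_-$ be a compactly supported finite signed measure. We claim that
$$Q\ge\Delta_-*g_++\Delta_+*g_-\quad\Longrightarrow\quad Q\simeq Q+\Delta*g. \tag{A.2}$$
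Let $Q_0=Q-\Delta_-*g_+-\Delta_+*g_-\ge0$ and $Q'=Q+\Delta*g$. Define probability measures on $\mathbb R^k$ by
$$A=Q_0+\sigma_-*g_++\sigma_+*g_-,\qquad A'=Q_0+\sigma_+*g_++\sigma_-*g_-.$$
They have the same projection along every $z\neq x$. Along $x$, their projections are $Q$ and $Q'$. Take $\gamma$ with law $A'$ and $\gamma'$ with law $A$. Since $Q*Q'=Q'*Q$, this proves (A.2).

*Step 2: smoothing.* The measure $P'-P$ annihilates polynomials of degree less than $r$. Its $r$-fold primitive
$$g_0(t)=\int_{u\le t}\frac{(t-u)^{r-1}}{(r-1)!}\,d(P'-P)(u)$$
is therefore bounded and compactly supported. Let $U$ be the uniform law on $[0,1]$. Its distributional derivative is $\epsilon_0-\epsilon_1$, so
$$(P'-P)*U^{*r}=(-1)^r\Delta*g_0.$$

Let $K$ be the convolution of $U^{*r}$ with the uniform law on $[-M,M]$, and put $Q=P*K$ and $Q'=P'*K$. Then $Q'-Q=\Delta*h$ for a bounded, compactly supported function $h$. For large $M$, both $Q$ and $Q'$ have density $1/(2M)$ on $[0,r)$. We can thus write
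$$Q=Q_1+S,\qquad Q'=Q_1'+S,$$
where $Q_1,Q_1'\ge0$ and $S$ has density $1/(2M)$ on $[0,r)$.

*Step 3: spreading the common part.* Suppose that $S\ge0$ has a density bounded away from zero on $[\ell,u)$, where $u-\ell\ge r$. Take $g=\eta\,\mathbb 1_{[u-r,\,u-r+1)}$ with $\eta>0$. Then $\Delta_-*g$ vanishes outside $[u-r,u)$ and is at most $2^r\eta$, while $\Delta*g=\eta$ on $[u,u+1)$.

For small $\eta$, (A.2) applies to both $Q_1+S$ and $Q_1'+S$. It replaces $S$ by $S+\Delta*g\ge0$, whose density is bounded away from zero on $[\ell,u+1)$. The choice $g=(-1)^r\eta\,\mathbb 1_{[\ell-1,\ell)}$ extends the interval to the left in the same way.

After finitely many moves we have $Q\simeq Q_1+S^*$ and $Q'\simeq Q_1'+S^*$, where $S^*\ge 0$ has a density bounded away from zero on the support of $\Delta_-*h_++\Delta_+*h_-$.

*Step 4: interpolation.* Choose $n$ so large that $S^*\ge(\Delta_-*h_++\Delta_+*h_-)/n$. The probability measures
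$$(1-i/n)\,Q_1+(i/n)\,Q_1'+S^*,\qquad i=0,\dots,n,$$
all dominate $S^*$, and consecutive ones differ by $\Delta*h/n$. By (A.2) they are all equivalent. Hence $Q\simeq Q'$, and (A.1) gives $P\simeq P'$. ∎

*Proof of Proposition 1.* For necessity, consider passing from $F$ to $F^\gamma$. This leaves $\pi$ unchanged. It multiplies the $p$th moments of two matched cells by the same factor. It adds to $\kappa_j(F)$ the vector $(\langle T,x_c^{\otimes j}\rangle)_c\in W_j$, where $T$ is the $j$th cumulant tensor of $\gamma$. Conditions 1–3 follow.

For sufficiency, note that every element of $W_j$ has the form $(\langle T,x_c^{\otimes j}\rangle)_c$ for a symmetric tensor $T$. This is because the constant covariate can be used to make any polynomial homogeneous. By condition 2 and Lemma A.1, we can apply shocks to $F$ and $F'$ so that $\kappa_j(F)=\kappa_j(F')$ for all $j<r$. (For $r\le1$ there is nothing to do.) This preserves conditions 1 and 3, so we may assume these equalities from the start.

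We now pass from $F$ to $F'$ one covariate value at a time. By transitivity, it suffices to consider data sets that differ only at one covariate value $x$. Let $c$ be a cell with $x_c=x$. Apply Lemma A.2 to the two laws of $\log Y_c$ given $Y_c>0$. The resulting $F^\gamma$ and $(F')^{\gamma'}$ agree in cell $c$ and in all cells with other covariates.

If a cell $b$ is matched to $c$, then condition 3 shows that $F^\gamma$ and $(F')^{\gamma'}$ have the same moments of every order $p>0$ in cell $b$. They also have the same share of zeros there. The moment generating function on $(0,\infty)$ determines the law of a bounded variable, so they agree in cell $b$ as well. ∎

### A.2 Proof of Proposition 2

**Lemma A.3.** *In an unmatched design, let $F,F'$ be as in Proposition 2. Then there are bounded $\gamma,\gamma'$ such that $(F')^{\gamma'}$ arises from $F^\gamma$ by entry.*

*Proof.* In a treated cell $c$, let $\pi_c<\pi_c'$ be the two shares of positive outcomes. Let $P_c,P_c'$ be the two laws of $\log Y_c$ given $Y_c>0$. The signed measure
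$$\nu_c=\frac{\pi_c'P_c'-\pi_cP_c}{\pi_c'-\pi_c}$$
has compact support and total mass 1.

Let $K$ be uniform on $[0,M]$. After rescaling by $1/M$, the moments of $\nu_c*K$ converge as $M\to\infty$ to those of the uniform law on $[0,1]$. By part 1 of Lemma A.1 in dimension one, for large $M$ there is a compactly supported *probability* measure $S_c$ with the same moments of orders less than $r$ as $\nu_c*K$. Fix one $M$ that works for all treated cells.

Let $\xi$ be an intercept shock with law $K$. Form $G$ from $F^\xi$ as follows: in each treated cell, move mass $\pi_c'-\pi_c$ from zero to positive outcomes whose logs have law $S_c$. Then $G$ arises from $F^\xi$ by entry.

In a treated cell, the logs of the positive outcomes of $G$ have the measure $\pi_cP_c*K+(\pi_c'-\pi_c)S_c$. This has the same mass and the same moments of orders less than $r$ as $\pi_c'P_c'*K$. Applying Lemma A.2 one cell at a time gives $G\sim(F')^\xi$. So there are $\gamma_1,\gamma_2$, independent of $\xi$, with $G^{\gamma_1}=(F')^{\xi+\gamma_2}$.

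Applying a common shock preserves entry, so $G^{\gamma_1}$ arises from $F^{\xi+\gamma_1}$ by entry. Take $\gamma=\xi+\gamma_1$ and $\gamma'=\xi+\gamma_2$. ∎

*Proof of Proposition 2.* Suppose the design is unmatched. Under (a) and (b), Lemma A.3 gives
$$\theta(F)=\theta(F^\gamma)\le\theta((F')^{\gamma'})=\theta(F'),$$
which is part 1.

For part 2, apply Lemma A.3 to $e^{\beta d}F$ and $F'$. Under (a) and (c), for every $\beta$ there are $\gamma,\gamma'$ with
$$\theta((F')^{\gamma'})\ge\theta(e^{\beta d}F^\gamma)=\theta(F^\gamma)+\beta.$$
Letting $\beta\to\infty$ proves part 2. Its conclusion contradicts (b), so the three properties are incompatible.

Conversely, if a treated cell $c$ is matched to an untreated cell $b$, then $\theta=\log(E[Y_c]/E[Y_b])$ satisfies (a), (b) and (c). ∎

### A.3 Proof of Proposition 3

A shock multiplies the numerator and the denominator of the ratio in $\theta_{\rm Growth}$ by $E[e^\tau]$, which gives invariance. Monotonicity and (c) are immediate.

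For part 2, put $\rho=\sqrt q$. Let $J\in\{0,\dots,n\}$ satisfy $P(J\ge j)=\rho^j$ for $0\le j\le n$, and let $\eta=\rho^n/(2(1-\rho))$. Take $n\ge2$ so large that $q(\tfrac12+\eta)\le\tfrac12-\eta$. Define $B,B'\in\{0,1\}$ by the following conditional probabilities.

| | $J=0$ | $0<J<n$ | $J=n$ |
|---|---|---|---|
| $P(B=1\mid J)$ | $\frac12+\eta$ | $\frac12$ | $0$ |
| $P(B'=1\mid J)$ | $\frac12-\eta$ | $\frac12$ | $1$ |

Both $B$ and $B'$ equal 1 with probability $\frac12$. Let $\gamma=(0,J,B)\log H$ and $\gamma'=(0,J,B')\log H$. The control group then has the same joint distribution under $(F')^\gamma$ and $F^{\gamma'}$.

Let $I$ be an independent Bernoulli($q$) variable. Consider a treated unit with outcomes $(y_0,y_1)$ under $F$.

*Case $y_0>0$.* The unit's outcomes are $(H^Jy_0,\ IH^{J+B}y_1)$ under $(F')^\gamma$ and $(H^Jy_0,\ H^{J+B'}y_1)$ under $F^{\gamma'}$. Given $J$, the baselines agree. The second post-period outcome stochastically dominates the first, because $qP(B=1\mid J)\le P(B'=1\mid J)$.

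*Case $y_0=0$.* The baseline is zero whatever the value of $J$. The post-period outcomes are $IH^{J+B+1}y_1$ and $H^{J+B'}y_1$. We always have $J+B+1\le n+1$, and for $1\le j\le n+1$,
$$qP(J+B+1\ge j)\le qP(J\ge j-2)\le\rho^j\le P(J+B'\ge j).$$
So the second outcome again stochastically dominates the first.

The two data sets can therefore be coupled with equal baselines and ordered post-period outcomes. Monotonicity and invariance give
$$\theta(F')=\theta((F')^\gamma)\le\theta(F^{\gamma'})=\theta(F).\qquad∎$$

### A.4 Proof of Proposition 4

We use two published results.

*Invariant means* (Day, 1957). On the bounded real functions on any commutative semigroup, there is a linear functional $\mathfrak m$ that is invariant under translations and satisfies $\inf f\le\mathfrak m(f)\le\sup f$.

*Monotone additive statistics* (Mu et al., 2024, Theorem 1). Let $\Psi$ be a real function of the laws of bounded random variables. Suppose that $\Psi(t)=t$ for constants, that $\Psi$ is increasing in first-order stochastic dominance, and that $\Psi$ is additive over independent sums. Then $\Psi(X)=\int L_p(e^X)\,d\mu(p)$ for a Borel probability measure $\mu$ on $[-\infty,\infty]$. Here $L_p(e^X)$ at $p=-\infty,0,\infty$ denotes the essential minimum, the mean and the essential maximum of $X$.

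*Part 1.* Let $F\odot G$ be the data set obtained by multiplying independent draws from $F$ and $G$ cell by cell. This makes $\mathcal D$ a commutative semigroup. Put
$$f_G(F)=\theta(F\odot G)-\theta(F).$$
Suppose $|\log Y_c|\le B$ on the positive outcomes of $G$. Changing one cell at a time and using properties 1–3 gives
$$|f_G|\le\sum_c|a_c|\big(B+\lambda\log(1/\pi_c(G))\big).$$
We may therefore define $\Phi(G)=\mathfrak m(f_G)$. Since $f_{G\odot G'}(F)=f_G(F\odot G')+f_{G'}(F)$, invariance of $\mathfrak m$ gives
$$\Phi(G\odot G')=\Phi(G)+\Phi(G').$$

Factor $G$ into data sets that equal the constant 1 in all cells but one. This gives $\Phi(G)=\sum_{c:a_c\ne0}a_c\Phi_c(G_c)$. Each $\Phi_c$ is additive over independent products. It is increasing by property 2, and it sends the constant $e^t$ to $t$ by property 1. The representation theorem then gives
$$\Phi_c(e^X)=\int L_p(e^X)\,d\mu_c(p)\qquad\text{for all bounded }X.$$

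To locate $\mu_c$, fix $q\in(0,1)$. Let $X_M$ equal 0 with probability $q$ and $-M$ otherwise. Then $e^{X_M}$ dominates a Bernoulli($q$) variable, so properties 2 and 3 give $\Phi_c(e^{X_M})\ge\lambda\log q$. As $M\to\infty$, the nonpositive function $L_p(e^{X_M})$ decreases to $p^{-1}\log q$ for $p>0$, and to $-\infty$ for $p\le0$. By monotone convergence, $\mu_c$ is concentrated on $(0,\infty]$ and $\int p^{-1}d\mu_c\le\lambda$. For cells with $a_c=0$, take $\mu_c=\epsilon_\infty$.

Finally, $F^\gamma=F\odot G$, where $G_c$ is the law of $e^{x_c\cdot\gamma}$. Hence, for every $F$,
$$\theta_\mu(F^\gamma)-\theta_\mu(F)=\sum_ca_c\int L_p(e^{x_c\cdot\gamma})\,d\mu_c(p)=\mathfrak m(f_G). \tag{A.3}$$
The right-hand side is at most $\sup|f_G|=\delta(\theta,\gamma)$ in absolute value.

*Part 2.* By part 1, it suffices to bound the distortion of $\theta_\mu$ from below, uniformly in $\mu$. Fix a cell with $a_c\neq0$, and take $\sigma_\pm$ from Step 1 of Lemma A.2 with $x=x_c$. Let $\gamma_\pm$ be $h$ times a draw from $2^{1-r}\sigma_\pm$, where $h>0$ is small enough that both lie in $\Gamma_R$.

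These two shocks have the same law in every other cell. In cell $c$, their moment generating functions are $2^{-r}[(e^{ph}+1)^r\pm(e^{ph}-1)^r]$. By (A.3),
$$\delta(\theta_\mu,\gamma_+)+\delta(\theta_\mu,\gamma_-)\ge|a_c|\int\psi\,d\mu_c,\qquad \psi(p)=\frac1p\log\frac{1+\tanh^r(ph/2)}{1-\tanh^r(ph/2)}.$$
The function $\psi$ is positive and continuous on $(0,\infty]$, with $\psi(\infty)=h$. It thus has a positive minimum on $[1/(2\lambda),\infty]$. By Markov's inequality, $\mu_c$ gives this set probability at least $\frac12$.

*Part 3.* Let $\varphi(u)=u\log\cosh(R/u)$, with $\varphi(0)=R$. Then $\varphi(1/p)=L_p(e^X)$ for $X$ equal to $\pm R$ with equal probabilities. The function $\varphi$ is decreasing, because $L_p$ increases in $p$. It is convex, because it is the perspective of a convex function. Since $a$ is orthogonal to the constant, its positive entries and its negative entries each have total size $\|a\|_1/2$.

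For the lower bound, let $\gamma$ give the vector of cell shocks $\pm Rw$ with equal probabilities. By (A.3) and Jensen's inequality,
$$\delta(\theta_\mu,\gamma)=\sum_{c:a_c>0}a_c\int\varphi(1/p)\,d\mu_c(p)\ge\frac{\|a\|_1}{2}\,\varphi(\lambda).$$
Part 1 extends this bound to every $\theta\in\Theta(a,\lambda)$.

For the upper bound, take $p=1/\lambda$ and $\gamma\in\Gamma_R$, and put $X_c=x_c\cdot\gamma-E[x_c\cdot\gamma]$. Since $a$ is orthogonal to $W_1$, the shock changes $\sum_ca_cL_p(Y_c)$ by $\sum_ca_cL_p(e^{X_c})$. Each $X_c$ has mean zero and lies in $[-R,R]$, so convexity gives $1\le E[e^{pX_c}]\le\cosh(pR)$. Every $L_p(e^{X_c})$ therefore lies in $[0,\varphi(\lambda)]$, and the change is at most $\frac12\|a\|_1\varphi(\lambda)$ in absolute value. ∎
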